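\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Feigenbaum's $\delta$ in a dissipative bouncing ball model: a proof and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the exact Fermi-Ulam model with restitution coefficients $\alpha$ at the fixed wall and $\beta$ at the moving wall. We prove that period doubling at small amplitude is decided by the number $\Gamma=\alpha(1+\beta)/(1-\alpha\beta)$, with threshold $\Gamma_c=\max_{s>0}(-\sin s/s)=0.2172\ldots$. Above the threshold, every interval of small amplitudes contains an infinite cascade whose ratios converge exactly to Feigenbaum's $\delta$, however weak the dissipation. Below it, all periodic orbits at small amplitude are saddles and no doubling occurs. Above the threshold and at high dissipation we also locate cascades that start from period one. No numerical simulation is used.
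\end{abstract}
\maketitle

\section{Introduction}

Fermi suggested in 1949 that cosmic rays owe their energy to repeated encounters with moving magnetic fields \cite{fermi}. Ulam reduced this idea to a particle that travels freely between a wall at rest and a wall in periodic motion \cite{ulam}. The resulting Fermi-Ulam model is a standard example of nonlinear dynamics \cite{ll}, and its dissipative relatives display attractors, chaotic transients and crises \cite{holmes,tsang,luna,crisis}. Oliveira and Leonel \cite{ol} followed a period-doubling cascade of the inelastic model with $\alpha=0.85$ and $\beta=0.5$. They estimated its convergence ratio as $4.64(4)$, which is compatible with the constant $\delta=4.669201\ldots$ of Feigenbaum, Coullet and Tresser \cite{feig,ct}. Later work charted periodic windows \cite{njp}, measured $4.6691(1)$ in the related dissipative standard map \cite{orl}, and examined scaling at a single bifurcation \cite{lo26}. Individual doublings of a map can also be certified by computer \cite{hl}.

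On the mathematical side, universality is established for quadratic-like maps \cite{lanford,lyubich} and for their small two-dimensional perturbations \cite{cek,clm}. Such perturbations appear near generic dissipative homoclinic tangencies \cite{tly,pt}, and topological arguments give cascades without any rate \cite{ya,sy}. We know of no proof that the Fermi-Ulam map, which is only piecewise smooth, has a cascade with ratio $\delta$, nor of a criterion saying for which restitution coefficients it has one.

In this paper we give both. We find an explicit curve in the $(\alpha,\beta)$ plane. On one side of it, which contains the values used in Ref.~\cite{ol}, cascades with ratio exactly $\delta$ are dense among all small amplitudes. On the other side there is no period doubling at small amplitude.

Several tools are borrowed. We code orbits as in the anti-integrable limit \cite{aa}, use the cone argument for dispersing walls (see Ref.~\cite{dsd} for elastic Fermi-Ulam models), and rescale return maps as in Refs.~\cite{tly,pt}. The density statement is a dissipative counterpart of Duarte's theorem on the conservative standard map \cite{duarte}. That theorem uses Newhouse's thick Cantor sets \cite{newhouse}. Near our threshold only a short arc of collision phases is available, so we use an equidistribution argument instead, in the spirit of the recurrent sets of Moreira and Yoccoz \cite{my}.

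The paper has three further sections. Section~\ref{sec2} sets up the mapping, Section~\ref{sec3} states and proves the results, and Section~\ref{sec4} summarises them and says what remains open.

\section{The model and the mapping}
\label{sec2}

Let $\epsilon\in(0,1)$ be the amplitude of the moving wall divided by the mean distance between the walls. We take the amplitude as the unit of length and the phase $\theta$ of the wall as time. The moving wall is then at $q=\sin\theta$ and the fixed wall is at $q=1/\epsilon$. Throughout, $0<\alpha,\beta\le1$ and $\alpha\beta<1$, and we write
\begin{equation}
r=\alpha\beta,\qquad \gamma=1+\beta,\qquad \bar u=\frac{\gamma}{1-r},\qquad
\Gamma=\alpha\bar u,\qquad K=\frac{1+\alpha^{-1}}{\epsilon},\qquad h=\frac1K .
\end{equation}
The fixed wall changes the velocity $V$ into $-\alpha V$. The moving wall changes $V^-$ into $V^+=\gamma\cos\theta-\beta V^-$. The map $T$ takes the phase and velocity $(\theta_n,u_n)$ just after one collision with the moving wall to those just after the next. Up to units and the origin of time, this is the model of Ref.~\cite{ol}. Periods always refer to $T$. Periodic orbits are understood to have no grazing contact, so that $T$ is analytic near them.

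Two kinds of flight occur: the particle either hits the moving wall again directly, or makes a round trip to the fixed wall. For a sequence of round trips, with flight times $\tau_n=2\pi m_n+\theta_{n+1}-\theta_n$ and integers $m_n$, we have
\begin{align}
u_n\tau_n&=K-\sin\theta_n-\alpha^{-1}\sin\theta_{n+1},\label{flight}\\
u_n-ru_{n-1}&=\gamma\cos\theta_n.\label{kick}
\end{align}
A solution of these equations is a true orbit if it overlooks no collision. On the way out, $u_n>1$ is enough. On the way back it is enough that $\sin\theta_{n+1}+\alpha u_ns>\sin(\theta_{n+1}-s)$ for all $s>0$. Define
\begin{equation}
\Gamma_c=\max_{s>0}\frac{-\sin s}{s}=0.2172\ldots ,
\end{equation}
the maximum being attained at $s_c=4.4934\ldots$. The quotient $[\sin\theta-\sin(\theta-s)]/s$ is $1$-Lipschitz in $\theta$, so it is at least $-\Gamma_c-|\theta|$. Hence a real solution is a true orbit whenever
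\begin{equation}
u_n>1,\qquad \alpha u_n>\Gamma_c+|\theta_{n+1}|.\label{valid}
\end{equation}

We shall also need the tangent dynamics. Let $\xi$ and $\nu$ be the variations of position and velocity at a fixed time. A flight of duration $\tau$, the fixed wall and the moving wall send $(\xi,\nu)$ respectively to
\begin{equation}
(\xi+\tau\nu,\ \nu),\qquad -\alpha(\xi,\nu),\qquad
-\Big(\beta\xi,\ \beta\nu+\frac{\gamma\sin\theta}{g}\,\xi\Big).\label{tangent}
\end{equation}
Here $g=\cos\theta-V^->0$ is the speed of approach, and the last formula follows because the collision is delayed by $\xi/g$. The three determinants are $1$, $\alpha^2$ and $\beta^2$.

\section{Analytical results}
\label{sec3}

A \emph{Feigenbaum cascade of base period $p$} is a sequence $\epsilon_1<\epsilon_2<\cdots\to\epsilon_\infty$ with the following properties. An attracting orbit of period $p$ undergoes a nondegenerate supercritical doubling at $\epsilon_1$. The orbit of period $2^np$ born at $\epsilon_n$ stays attracting until it doubles in the same way at $\epsilon_{n+1}$. Finally, $\epsilon_\infty-\epsilon_n\sim C\delta^{-n}$ with $C>0$, so that
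\begin{equation}
\lim_{n\to\infty}\frac{\epsilon_n-\epsilon_{n-1}}{\epsilon_{n+1}-\epsilon_n}=\delta .
\end{equation}

\begin{theorem}\label{main}
Let $0<\alpha,\beta\le1$ and $r=\alpha\beta<1$.

(a) If $\Gamma<\Gamma_c$ and $\epsilon\le\Gamma_c-\Gamma$, every periodic orbit is a saddle. In particular there is no period doubling.

(b) If $\Gamma>\Gamma_c$, there is $\epsilon_0>0$ such that every open subinterval of $(0,\epsilon_0)$ contains a Feigenbaum cascade. For a residual set of $\epsilon\in(0,\epsilon_0)$, infinitely many attracting periodic orbits coexist.

(c) There is a universal constant $r_0>0$ with the following property. If $\Gamma>\Gamma_c$ and $r^p<r_0$, then for all small $\epsilon$ the interval $[\epsilon,\epsilon+C\epsilon^2]$ contains a Feigenbaum cascade of base period $p$, where $C$ depends only on $\alpha$ and $\beta$. If $\Gamma>\Gamma_c$ and $r<r_0$, then for every large integer $m$ a Feigenbaum cascade starts from the attracting fixed point created at
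\begin{equation}
\epsilon^{(m)}=\Big[1+\Big(\frac{2\pi m\Gamma}{1+\alpha}\Big)^2\Big]^{-1/2}.\label{sn}
\end{equation}
\end{theorem}

The inequality $\Gamma>\Gamma_c$ is equivalent to $\alpha>\Gamma_c/(1+\beta+\beta\Gamma_c)$. It holds for every $\beta$ when $\alpha>0.218$, and fails for every $\beta$ when $\alpha<0.097$. The values $\alpha=0.85$, $\beta=0.5$ give $\Gamma=2.217\ldots$.

\subsection{Below the threshold}

We prove (a). A collision with the moving wall raises the velocity by $\gamma g$, so a periodic orbit must visit the fixed wall. Let $u_M$ be its largest velocity. Its smallest velocity is at least $-\alpha u_M$, and the collision law gives $u_M\le\gamma+ru_M$. Therefore $-\Gamma\le V\le\bar u$ at all times.

Consider a collision at phase $\theta\in(-\pi,\pi]$. The particle never crosses the wall and $V\ge-\Gamma$, so $\sin\theta\ge\sin(\theta-s)-\Gamma s$ for all $s>0$. The choice $s=\theta+s_c$ gives
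\[
\sin\theta+\Gamma\theta\ge s_c(\Gamma_c-\Gamma)>0 ,
\]
and hence $\theta>0$. Since $\cos\theta>V^-\ge-\Gamma>-0.22$, we also have $\theta<1.8$, and so $\theta<2\sin\theta$. It follows that
\begin{equation}
\sin\theta\ge\frac{s_c(\Gamma_c-\Gamma)}{1+2\Gamma}>3(\Gamma_c-\Gamma).\label{disp}
\end{equation}
Thus all three matrices in (\ref{tangent}) are nonnegative up to an overall sign. Start just before a collision with $\xi,\nu\ge0$. Just before the next collision with the moving wall, a time $\tau$ later, $|\xi|$ has been multiplied by at least $\gamma\tau\sin\theta/g$ for a direct flight, and by at least $\alpha\gamma\tau\sin\theta/g$ for a round trip.

For a round trip, $\alpha\tau\ge(1+\alpha)(\epsilon^{-1}-1)/\bar u$ and $g\le1+\Gamma$. Also $\alpha<\Gamma<0.22$, so $(1-r)(1+\alpha)\ge1-\alpha^2>0.95$. By (\ref{disp}) the factor is at least
\[
\frac{3(1-r)(1+\alpha)}{1+\Gamma}\,(\Gamma_c-\Gamma)\,\frac{1-\epsilon}{\epsilon}
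>\frac{3\times0.95\times0.78}{1.22}>\frac32 .
\]

For a direct flight, note that $V^+>\cos\theta$, so the particle moves above the tangent to the graph of the sine at $\theta$. If $\theta\le\pi/2$, this tangent never meets the wall transversally again and the flight would be a round trip. Hence $-\Gamma<\cos\theta<0$, which gives $g<0.22$ and $\sin\theta>0.97$. By concavity the next collision is not on the same arc $(0,\pi)$, so $\tau>2\pi-1.8>4$. The factor exceeds $17$.

The monodromy matrix of an orbit of period $p$ therefore has a real eigenvalue of modulus at least $(3/2)^p$. Its determinant is at most $r^2<1$, so the orbit is a saddle. \hfill$\square$

\subsection{Orbit segments at small amplitude}

From now on $\Gamma>\Gamma_c$. We first choose a small $\eta>0$ and then take $K$ large. The constants in terms $O(\eta^j)$ depend only on $\alpha$ and $\beta$. All other constants, including $C$, may also depend on $\eta$. \emph{No constant depends on the length of an orbit.}

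A \emph{code} is a list of positive integers $m_0,\dots,m_k$, with nominal velocities $v_n=K/(2\pi m_n)$. We call it \emph{admissible} if $|v_n-\bar u|\le3\bar u\eta^2$ for all $n$ and
\begin{equation}
v_n-rv_{n-1}=\gamma\cos\vartheta_n,\qquad \vartheta_n\in[r^2\eta/4,\,3\eta],\qquad 1\le n\le k .
\end{equation}
The $\vartheta_n$ are its nominal phases. Equation (\ref{flight}) expresses $u_n$ in terms of $\theta_n$ and $\theta_{n+1}$, with
\begin{equation}
\frac{\partial u_n}{\partial\theta_n}=P_n=\frac{u_n-\cos\theta_n}{\tau_n},\qquad
-\frac{\partial u_n}{\partial\theta_{n+1}}=Q_n=\frac{u_n+\alpha^{-1}\cos\theta_{n+1}}{\tau_n}.\label{PQ}
\end{equation}
Both are of exact order $h$. Since $\bar u-1=r(\bar u+\alpha^{-1})$, any quotient $P_n/Q_{n'}$ equals $r(1+O(\eta^2))$ when the phases are $O(\eta)$ and the velocities are $\bar u+O(\eta^2)$.

\begin{lemma}\label{chain}
Fix an admissible code, complex numbers $x,z$ of modulus at most $4\eta$, and let $K$ vary in the complex disc of radius $1$ about its initial value. Equations (\ref{flight}) for $0\le n\le k$ and (\ref{kick}) for $1\le n\le k$, with $\theta_0=x$ and $\theta_{k+1}=z$, have a unique solution with $|\theta_n-\vartheta_n|\le r^2\eta/8$ for $1\le n\le k$. It is holomorphic in the data, and $\theta_n=\vartheta_n+O(h)$, $u_n=v_n+O(h)$. For real data it is a true orbit segment. Its first and last velocities $A(x,z)=u_0$ and $B(x,z)=u_k$ have the following properties.

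(i) The derivatives of $A$, $B$ and $\theta_1,\dots,\theta_k$ in $x$ and $z$ are $O(h)$. Moreover $\partial_KA=hv_0+O(h^2)$ and $\partial_KB=hv_k+O(h^2)$.

(ii) There is a function $\Delta$, positive for real data, such that
\[
\partial_zA=-Q_0\cdots Q_k/\Delta,\qquad \partial_xB=r^kP_0\cdots P_k/\Delta .
\]
Both have modulus at most $(Ch)^{k+1}$.

(iii) The gradients in $(x,z)$ of $\log\partial_zA$ and $\log\partial_xB$ are $O(\eta)$.
\end{lemma}

\noindent\emph{Proof.} Write (\ref{kick}) as $\theta_n=\arccos[(u_n-ru_{n-1})/\gamma]$, using the branch near $\vartheta_n$. On the stated polydisc $u_n=v_n+O(h)$, with derivatives $O(h)$. The right-hand sides therefore define a contraction in the supremum norm, with image within $O(h)$ of $(\vartheta_n)$. This gives the solution. For real data it is real, and (\ref{valid}) holds for small $\eta$ because $\bar u>1$ and $\Gamma>\Gamma_c$.

Differentiating (\ref{kick}) gives
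\begin{equation}
-rP_{n-1}\,d\theta_{n-1}+(\gamma\sin\theta_n+P_n+rQ_{n-1})\,d\theta_n-Q_n\,d\theta_{n+1}
=\Big(\frac{r}{\tau_{n-1}}-\frac1{\tau_n}\Big)dK .\label{lin}
\end{equation}
The matrix $M$ acting on $(d\theta_1,\dots,d\theta_k)$ is tridiagonal and equals ${\rm diag}(\gamma\sin\theta_n)+O(h)$. Hence $M^{-1}$ is bounded by $C$ on both $\ell^1$ and $\ell^\infty$. This proves (i). At fixed $K$ it also gives
\begin{equation}
\sum_{n=1}^k|d\theta_n|\le Ch\,(|dx|+|dz|).\label{l1}
\end{equation}
Cramer's rule gives (ii) with $\Delta=\det M$, where $\Delta=1$ if $k=0$. The bound follows from $|\Delta|\ge C^{-k}$.

For (iii), the entries of $M^{-1}$ are bounded, so (\ref{l1}) shows that $d\log\Delta={\rm tr}(M^{-1}dM)=O(h)(|dx|+|dz|)$. By (\ref{PQ}),
\[
d\log Q_n=O(\eta)|d\theta_{n+1}|+O(h)|d\theta_n|,\qquad
d\log P_n=O(\eta)|d\theta_n|+O(h)|d\theta_{n+1}| .
\]
Summing over $n$ and using (\ref{l1}) completes the proof. \hfill$\square$

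\subsection{Segments through the fold}

The wall velocity is largest at phase $0$, and there the map folds. Take two admissible codes, a \emph{past} and a \emph{future}. Let the past segment run from phase $y$ to phase $x$, and the future one from $x$ to $z$. They join into one orbit exactly when
\begin{equation}
G(y,x,z)=A(x,z)-rB(y,x)-\gamma\cos x=0 ,\label{G}
\end{equation}
where $A$ belongs to the future and $B$ to the past. By Lemma~\ref{chain} and Cauchy's estimates, $G_x=\gamma\sin x+O(h)$ and $G_{xx}=\gamma\cos x+O(h)$. For real data $G$ thus has a unique minimum over $|x|\le\eta$. It is attained at a point $c(y,z)=O(h)$, and $\nabla c=O(h)$. Let $\Phi(y,z)$ be the minimum value. By Lemma~\ref{chain}(ii), $\Phi_y$ and $\Phi_z$ are negative. By Lemma~\ref{chain}(iii), their ratio $\sigma=\Phi_y/\Phi_z$ satisfies
\begin{equation}
\nabla\log\sigma=O(\eta)\quad\text{on the box }[r^2\eta/2,\,2r^2\eta]\times[\eta/2,\,2\eta].\label{dist}
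\end{equation}

Put
\[
w_*=\bar u\cos(r^2\eta),\qquad \omega_*=\frac{rw_*^2}{(rw_*+\gamma)^2}=r(1+O(\eta^2)).
\]
Since $\omega_*$ is continuous and strictly monotone in $\eta$, we may choose $\eta$ so that $\omega_*$ is irrational. The next lemma is the main step.

\begin{lemma}\label{fold}
For every sufficiently large $K$ and every $k\ge0$, there are admissible past and future codes, each with $k+1$ entries, for which $\Phi$ has a zero in the box. The first nominal velocity $w$ of the past satisfies $|w-w_*|\le\eta^3$. All nominal phases lie in $[r^2\eta/3,2\eta]$, and all nominal velocities are within $2\bar u\eta^2$ of $\bar u$.
\end{lemma}

\noindent\emph{Proof.} For $|w-w_*|\le\eta^3$, define $\hat y(w)>0$ by $w-\gamma\cos\hat y=rw_*$. Then $\hat y(w)=r^2\eta+O(\eta^2)$. Call $(\hat y(w),\hat y(w)/r^2)$ the \emph{target} of $w$. We prove by induction on $k$ the lemma together with two more assertions:
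\begin{itemize}
\item the zero of $\Phi$ is within $2\eta^3$ of the target of $w$;
\item at this zero $\sigma=r^2(1+O(\eta^2))$, with a constant independent of $k$.
\end{itemize}

\emph{Steering.} Consider a segment with end phases $y$ and $z$. Let $u^-$ be the velocity of the round trip that precedes it and $u^+$ that of the round trip that follows it, as given by (\ref{kick}). By (\ref{flight}), it extends to new end phases $y'$ and $z'$ if, modulo $2\pi$,
\begin{equation}
y'-\frac{\sin y'}{u^-}\equiv\psi^-:=y-\frac{K-\alpha^{-1}\sin y}{u^-},\qquad
z'+\frac{\sin z'}{\alpha u^+}\equiv\psi^+:=z+\frac{K-\sin z}{u^+}.\label{psi}
\end{equation}
The multiples of $2\pi$ supply the two new entries of the codes. For small phases, the left-hand sides have derivatives bounded away from zero. To put $(y',z')$ within $\eta^3$ of a target, it therefore suffices to bring $(\psi^-,\psi^+)$ within $\eta^4$ of a prescribed point of the torus.

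By Kronecker's theorem there is $L=L(\eta)$ such that every straight segment of slope $-\omega_*$ and horizontal extent $L$ is $(\eta^4/2)$-dense in the torus. For large $K$, any arc of horizontal extent $L$ and slope $-\omega_*+O(h)$ is then $\eta^4$-dense. So we can reach the target whenever a family of segments traces such an arc while $u^\pm$ vary by $O(h)$.

\emph{The case $k=0$.} Start from a single collision at phase $0$, with $u^-$ as a parameter and $u^+=ru^-+\gamma$. Then $(\psi^-,\psi^+)=(-K/u^-,K/u^+)$ has slope $-r(u^-/u^+)^2$. Varying $u^-$ by $O(h)$ about $w_*$ produces the required arc. We obtain one-entry codes with $w=w_*+O(h)$, and a point $(y',z')$ within $\eta^3$ of the target of $w_*$, such that $G(y',0,z')=0$.

At this point $G_x=O(h)$, so $\Phi=O(h^2)$, whereas $|\Phi_z|\ge h/C$. A shift of $z'$ by $O(h)$ gives a zero of $\Phi$. There $\sigma=rP/Q=r^2(1+O(\eta^2))$, where $P$ belongs to the past flight and $Q$ to the future one.

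\emph{The induction step.} By (\ref{dist}), $\sigma=r^2(1+O(\eta^2))$ on the whole box. The zero set of $\Phi$ is a graph with $dz/dy=-\sigma$. Together with $x=c(y,z)$, it parametrises a family of orbit segments. Along this family, Lemma~\ref{chain}(i) gives
\[
u^-=\frac{w-\gamma\cos y}{r}+O(h),\qquad
\frac{du^-}{dy}=\frac{\gamma\sin y}{r}+O(h),\qquad
\frac{du^+}{dy}=\gamma\sigma\sin z+O(h).
\]
Hence $d\psi^-/dy$ is of exact order $K$, and $d\psi^+/d\psi^-=-\omega(y)+O(h)$, where
\begin{equation}
\omega(y)=r\sigma\,\frac{\sin z}{\sin y}\Big(\frac{u^-}{u^+}\Big)^2
=r\,\frac{r^2z}{y}\,(1+O(\eta^2)).\label{omega}
\end{equation}

At the zero given by the induction hypothesis, $r^2z/y=1+O(\eta^2)$. Along the graph $z$ decreases as $y$ increases. So moving $y$ by $\pm N\eta^3$, with $N$ large and depending only on $\alpha$ and $\beta$, makes $\omega$ take values on both sides of $\omega_*$. Thus $\omega(y_1)=\omega_*$ for some $y_1=\hat y(w)+O(\eta^3)$. By the definition of $\hat y$, at $y_1$ we have
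\[
u^-=w_*+O(\eta^4).
\]
By (\ref{dist}), $\omega$ is Lipschitz uniformly in $k$. An interval of length $O(h)$ about $y_1$ therefore gives an arc of extent $L$ and slope $-\omega_*+O(h)$. We steer $(y',z')$ to within $\eta^3$ of the target of $u^-(y_1)$.

The new nominal phases are $y+O(h)$ and $z+O(h)$. The new first nominal velocity is $u^-+O(h)$, which is within $\eta^3$ of $w_*$. In the future code, the recursion
\[
\bar u-v_n=r(\bar u-v_{n-1})+\gamma(1-\cos\vartheta_n)
\]
keeps $0\le\bar u-v_n\le2\bar u\eta^2$, since $\vartheta_n\le2\eta$. The extended codes thus satisfy the stated bounds.

By uniqueness in Lemma~\ref{chain}, the function (\ref{G}) of the extended codes is
\[
\tilde G(y',x,z')=G\big(y(y',x),\,x,\,z(x,z')\big).
\]
Let $P$ belong to the new past flight and $Q$ to the new future flight. By (\ref{lin}) and Lemma~\ref{chain}(i),
\[
\frac{\partial y}{\partial y'}=\frac{rP}{\gamma\sin y}(1+O(h)),\qquad
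\frac{\partial z}{\partial z'}=\frac{Q}{\gamma\sin z}(1+O(h)),\qquad
\frac{\partial y}{\partial x},\ \frac{\partial z}{\partial x}=O(h).
\]
Put $a=|G_z|\le Ch$. At the chosen segment $G=G_x=0$, so $\tilde G=0$ and $\tilde G_x=O(ah)$. Hence $\tilde\Phi(y',z')=O(a^2h^2)$, while $|\tilde\Phi_{z'}|\ge ah/C$. A shift of $z'$ by $O(h^2)$ gives a zero of $\tilde\Phi$ within $2\eta^3$ of the new target. There
\[
\tilde\sigma=\sigma\,\frac{rP}{Q}\,\frac{\sin z}{\sin y}\,(1+O(h))
=r\omega_*(1+O(\eta^2))=r^2(1+O(\eta^2)).
\]
The middle equality uses the first expression in (\ref{omega}) and $\omega=\omega_*+O(h)$. Its constant does not involve the constant in the induction hypothesis, so errors do not accumulate. \hfill$\square$

\subsection{Reduction to the H\'enon map}

Consider now an admissible code $m_0,\dots,m_{p-1}$ with
\begin{equation}
v_0-rv_{p-1}=\gamma+O(h),\label{cyc}
\end{equation}
and use it as both past and future. Then (\ref{G}) relates the phases $y,x,z$ at three consecutive passages through the fold. Let $\varphi(K)=\min_{|x|\le\eta}G(x,x,x)$. As before, the minimum is attained at a unique point $c=O(h)$. By Lemma~\ref{chain}(i),
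\begin{equation}
\varphi=O(h),\qquad G_K=\gamma h+O(h^2),\qquad \varphi'=\gamma h+O(h^2).\label{slope}
\end{equation}

\begin{lemma}\label{rescale}
Fix $R>0$ and suppose that $\varphi(K_0)=0$, with $K_0$ large. There are real numbers $\lambda$ and $\kappa$, with $0<|\lambda|\le(Ch)^p$ and $0<\kappa\le C\lambda^2/h$, such that for $K=K_0-\kappa\mu$ a restriction of $T^p$ is analytically conjugate to $(X,Y)\mapsto(f(X,Y;\mu),X)$, where
\begin{equation}
f=\mu+(1+b)X-X^2-bY+O(\lambda),\qquad b=r^{2p}.\label{henon}
\end{equation}
The function $f$ is holomorphic and real for real arguments. The estimate holds for complex $|X|,|Y|,|\mu|\le R$, with constants that may depend on $R$ but not on $p$.
\end{lemma}

\noindent\emph{Proof.} Derivatives are evaluated at $(c,c,c)$ and $K_0$, where we have an orbit of period $p$. Equation (\ref{kick}) gives $P_n\tau_n=rQ_{n-1}\tau_{n-1}$, so $\prod P_n=r^p\prod Q_n$ along this orbit. Put $\lambda=G_z$. By Lemma~\ref{chain}(ii), $G_y=b\lambda$. Since $c$ is a critical point of $G(x,x,x)$, we get $G_x=-(1+b)\lambda$. Substitute
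\[
(y,x,z)=(c,c,c)+\frac{2\lambda}{G_{xx}}(Y,X,Z),\qquad \kappa=\frac{2\lambda^2}{G_{xx}G_K}.
\]
By Lemma~\ref{chain}(iii), the second derivatives of $G$ in the phases that involve $y$ or $z$ are $O(\lambda)$. The third derivatives are bounded. All first derivatives of $G_K$ are $O(h)$ by Cauchy's estimates, and $\kappa=O(\lambda^2/h)=O(\lambda)$. Taylor's formula therefore gives, on any fixed polydisc,
\[
\frac{G_{xx}}{2\lambda^2}\,G(y,x,z)=Z+bY-(1+b)X+X^2-\mu+O(\lambda).
\]
By Rouch\'e's theorem, $G=0$ has a unique holomorphic solution $Z=f$, and it satisfies (\ref{henon}).

The state of the particle at the passage with phase $x$ is $(x,\,rB(y,x)+\gamma\cos x)$. Because $\partial_yB>0$ for real data, the map from $(x,y)$ to this state is a diffeomorphism onto its image. This is the conjugacy. \hfill$\square$

The orbits in Lemma~\ref{rescale} come within $r^2\eta/16$ of phase $0$ exactly once every $p$ collisions. A cycle of least period $2^n$ for the rescaled map thus has least period $2^np$ for $T$.

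\subsection{Feigenbaum's constant}

We use the following published results.

(F1) \emph{De Carvalho, Lyubich and Martens} \cite[Secs.~3 and 4]{clm}, \emph{building on Collet, Eckmann and Koch} \cite{cek}. There is an analytic renormalisation operator $\mathcal R$ on real-analytic maps $F=(f(X,Y),X)$ that are close, on a complex neighbourhood, to a renormalisable unimodal map. The map $\mathcal RF$ is analytically conjugate to a restriction of $F^2$. On maps independent of $Y$, $\mathcal R$ is the usual doubling operator. It has a hyperbolic fixed point $F_*$ with a single unstable eigenvalue $\delta$. The unstable manifold $W^u$ is that of the one-dimensional operator.

(F2) \emph{Lyubich} \cite[Hyperbolicity Theorem and Sec.~4]{lyubich}. The hybrid classes of quadratic-like maps are analytic submanifolds of codimension one. The stable manifold of the one-dimensional fixed point is the hybrid class of the quadratic polynomial at the accumulation point of the doublings. Both the quadratic family and $W^u$ cross transversally all real hybrid classes other than that of $z^2+1/4$.

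The next statement is a standard consequence. We include its derivation because we need this precise form.

\begin{proposition}\label{univ}
There are $R>2$ and $b_0>0$ with the following property. Let $f$ be holomorphic for $|X|,|Y|,|\mu|<R$, real for real arguments, and suppose that $|f-(\mu+X-X^2)|<b_0$ there. Then the family $F_\mu=(f,X)$ has a Feigenbaum cascade of base period one in the interval $0<\mu<2$.
\end{proposition}

\noindent\emph{Proof.} The map $\mu+X-X^2$ is affinely conjugate to $z^2+1/4-\mu$. Its doublings start at $\mu=1$ and accumulate at $\mu_F=1.651\ldots$. By (F2), the same sequence of attracting cycles and doublings occurs in order along $W^u$.

In both families these doublings are nondegenerate and supercritical. Indeed, at a doubling the hybrid class coincides locally with the hypersurface on which the multiplier is $-1$, so (F2) shows that the multiplier crosses $-1$ with nonzero speed. For quadratic maps, the negative Schwarzian derivative makes the cubic coefficient nonzero and of attracting sign. This property is preserved by a real hybrid conjugacy.

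Choose analytic coordinates $(t,\zeta)$ near $F_*$ in which the stable manifold is $t=0$, the curve $W^u$ is $\zeta=0$, and $\mathcal R$ acts on $W^u$ by $t\mapsto\delta t$. For large $j$, the orbit of period $2^j$ is then born on $W^u$ at $t^{(j)}={\rm const}\cdot\delta^{-j}$. In an adapted norm, $\mathcal R$ multiplies $t$ by $\delta(1+O(|\zeta|))$ and contracts $|\zeta|$ by a factor $\varrho<1$.

Fix $N$ so that the $N$th renormalisation of the quadratic map at $\mu_F$ is close to $F_*$. If $b_0$ is small, (F1) and (F2) show that $\mathcal R^NF_\mu$ is defined on a fixed complex disc about $\mu_F$, and crosses $t=0$ transversally at a real value $\mu_*$. As long as its orbit stays in the chart,
\[
t_n=\delta^nt_0\prod_{i<n}\big(1+O(\varrho^i|\zeta_0|)\big).
\]
If $\mu-\mu_*=O(\delta^{-n})$, dominated convergence shows that the product tends to its nonzero limiting value along the orbit of $\mu_*$. Hence there is a real $D\ne0$ such that
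\begin{equation}
\mathcal R^{N+n}F_{\mu_*+D\delta^{-n}t}\longrightarrow(t,0)\qquad(n\to\infty),\label{conv}
\end{equation}
uniformly for small complex $t$ and uniformly in $f$.

Nondegenerate supercritical doublings persist under small holomorphic perturbations, as do attracting orbits over compact parameter intervals. Fix a large $j$ and apply this to (\ref{conv}) on an interval containing $t^{(j)}$ and $t^{(j+1)}$ in its interior. This works for all $n\ge n_0$, with $n_0$ independent of $f$. The intervals obtained for consecutive $n$ overlap, and on the overlap they describe the same orbits, because $\mathcal R$ carries one description to the other. The finitely many earlier doublings persist from the quadratic family once $b_0$ is decreased. Finally, (\ref{conv}) gives $\mu_{N+n+j}=\mu_*+D\delta^{-n}(t^{(j)}+o(1))$. \hfill$\square$

Since $\epsilon$ is an analytic function of $\mu$ with positive derivative, Lemma~\ref{rescale} and Proposition~\ref{univ} give a Feigenbaum cascade of $T$, of base period $p$, whenever
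\begin{equation}
\varphi(K_0)=0\qquad\text{and}\qquad 2Rr^{2p}+C|\lambda|<b_0 .\label{crit}
\end{equation}
This cascade lies in the interval $K_0-2\kappa<K<K_0$.

\medskip\noindent\emph{Proof of Theorem~\ref{main}(b).} Fix any large $K$, and take the codes of Lemma~\ref{fold} for a large $k$. We join the end of the future to the beginning of the past.

Starting from the last nominal velocity of the future, iterate $v\mapsto rv+\gamma\cos(r^2\eta)$ until $|v-w_*|\le\eta^3$. For each iterate, round $K/(2\pi v)$ to an integer. Write the future code, then these integers, then the past code. The new nominal phases, including those at the two junctions, are $r^2\eta+O(\eta^2)$. We obtain an admissible code of length $p\ge2k+2$. It satisfies (\ref{cyc}), because $\Phi$ vanishes and $c=O(h)$.

Consider the segment of this long code with both end phases equal to $x$. Its first $k+1$ flights form a segment of the future code, and its last $k+1$ flights form a segment of the past code. Their far end phases need not be the coordinates $(y,z)$ of the zero of $\Phi$. By Lemma~\ref{chain}(ii), however, replacing them by $y$ and $z$ changes $G$ by at most $(Ch)^{k+1}$, uniformly in $x$. Taking the minimum over $x$ gives $|\varphi(K)|\le(Ch)^{k+1}$.

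By (\ref{slope}), $\varphi$ vanishes at a point $K_0$ with $|K_0-K|\le(Ch)^k$. We may assume $Ch<1/2$. As $k\to\infty$, the numbers $K_0-K$, $r^{2p}$, $\lambda$ and $\kappa$ all tend to zero, so (\ref{crit}) holds. Entire Feigenbaum cascades therefore converge to $K$. Since $K$ was any sufficiently large number, every open subinterval of some $(0,\epsilon_0)$ contains one.

For each $n$, the amplitudes with an attracting orbit of period greater than $n$ now form an open dense subset of $(0,\epsilon_0)$. As in Newhouse's argument \cite{newhouse}, the intersection of these sets is residual, and it consists of amplitudes with infinitely many attracting orbits. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem~\ref{main}(c).} Define $r_0$ by $4Rr_0^2=b_0$, and let $r^p<r_0$. Take the $p$-periodic solution of $\tilde v_n=r\tilde v_{n-1}+\gamma\cos\vartheta_n$ with $\vartheta_0=0$ and $\vartheta_1=\dots=\vartheta_{p-1}=\eta$. It lies in $[\bar u\cos\eta,\bar u]$. For large $K$, let $m_n$ be the integer nearest to $K/(2\pi\tilde v_n)$.

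This code is admissible and satisfies (\ref{cyc}). It remains so when $K$ changes by a bounded amount. By (\ref{slope}), $\varphi$ has a zero $K_0=K+O(1)$. Since $|\lambda|\le Ch$, condition (\ref{crit}) holds. A bounded change of $K$ is a change of $\epsilon$ by $O(\epsilon^2)$, which proves the first assertion.

For $p=1$ the code is a single integer $m$, and
\[
G(x,x,x)=\frac{1-r}{2\pi m}\big[K-(1+\alpha^{-1})\sin x\big]-\gamma\cos x .
\]
Its minimum vanishes at $K_0^2=(1+\alpha^{-1})^2+(2\pi m\bar u)^2$, which is (\ref{sn}). In the H\'enon map (\ref{henon}) without the error term, the fixed point $X=Y=\sqrt\mu$ is born in a nondegenerate saddle-node bifurcation at $\mu=0$. It attracts until it doubles at $\mu=(1+b)^2$. This picture persists for large $m$, and the fixed point is the one from which the cascade starts. \hfill$\square$

\section{Conclusion}
\label{sec4}

We have proved that the exact dissipative Fermi-Ulam model has infinite period-doubling cascades with ratio $\delta$, and that at small amplitude their existence is governed by a sharp threshold. When $\alpha(1+\beta)/(1-\alpha\beta)>\Gamma_c$, the returning particle can meet the wall at the instant of its greatest velocity. Cascades are then dense among small amplitudes, and for a residual set of these amplitudes infinitely many attractors coexist. When the inequality is reversed, a periodic orbit meets the wall only where its acceleration is negative, and at small amplitude every such orbit is a saddle. High dissipation is therefore neither necessary nor sufficient for period doubling.

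The results have three limits. The constants $\epsilon_0$ and $r_0$ have not been evaluated. The boundary case $\Gamma=\Gamma_c$ is not decided. Finally, although parts (b) and (c) give cascades for $\alpha=0.85$ and $\beta=0.5$, we do not prove that the particular cascade plotted in Ref.~\cite{ol} is one of them. For these coefficients, Lemma~\ref{rescale} reduces the dynamics near the fixed points with large $m$ to the H\'enon family with Jacobian $b=0.180625$, and we do not know whether that value lies within the range of Proposition~\ref{univ}.

\end{document}
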